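\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\def\d{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Ergodicity and contraction for nonlinear branching processes]{Criteria for exponential ergodicity and Wasserstein contraction of continuous-state nonlinear branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the exponential ergodicity of continuous-state nonlinear branching processes with continuous coefficients and a drift pointing inwards at least linearly at infinity. No non-degeneracy of the diffusion coefficient or of the L\'evy measure is assumed. The answer depends on the order of two explicit points and, when they coincide, on whether this point can be hit. For smooth coefficients we give a pointwise necessary and sufficient condition for exponential contraction in the $L^1$-Wasserstein distance. We also obtain an integral test for strong ergodicity.

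\medskip
\noindent\textbf{Keywords:} nonlinear branching process; exponential ergodicity; Wasserstein contraction; passage time; strong ergodicity

\noindent\textbf{MSC 2020:} 60J80; 60J25; 60J76; 60H10.
\end{abstract}
\maketitle

\section{Introduction}

We study the long-time behaviour of continuous-state nonlinear branching processes, a class of population models introduced in \cite{LYZ}. Let $B$ be a Brownian motion and $N$ an independent Poisson random measure on $(0,\infty)^3$ with intensity $\d s\,\nu(\d z)\,\d u$, where $0<\int_0^\infty(z\wedge z^2)\,\nu(\d z)<\infty$. The process is the nonnegative solution of
\begin{equation}\label{sde}
X_t=X_0+\int_0^t\gamma_0(X_s)\,\d s+\int_0^t\sqrt{\gamma_1(X_s)}\,\d B_s+\int_0^t\!\int_0^\infty\!\int_0^{\gamma_2(X_{s-})}z\,\tilde N(\d s,\d z,\d u),
\end{equation}
where $\tilde N$ is the compensated measure. The coefficients are continuous on $\R_+=[0,\infty)$, and
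\begin{itemize}
\item $\gamma_0(0)\ge0$;
\item $\gamma_1\ge0$ and $\gamma_1(0)=0$;
\item $\gamma_2$ is non-decreasing and $\gamma_2(0)=0$ (the case without jumps is $\gamma_2\equiv0$).
\end{itemize}
As in \cite{LW}, \emph{we assume that \eqref{sde} has a pathwise unique, non-explosive strong solution}. \emph{We also assume throughout that}
\begin{equation}\label{D}
\limsup_{x\to\infty}\gamma_0(x)/x<0.
\end{equation}
Let $P_t(x,\cdot)$ be the transition function and $W_1$ the $L^1$-Wasserstein distance. The process is \emph{exponentially ergodic}, in $W_1$ or in total variation, if the distance from $P_t(x,\cdot)$ to some probability measure $\pi$ is at most $C(x)e^{-\lambda t}$ with $\lambda>0$. It is \emph{strongly ergodic} if this holds in total variation with $C(x)$ bounded. It is \emph{$W_1$-contractive} if, for some $C,\lambda>0$,
$$W_1(P_t(x,\cdot),P_t(y,\cdot))\le Ce^{-\lambda t}|x-y|,\qquad t,x,y\ge0.$$

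Contractivity under a uniformly dissipative drift was proved in \cite{FJKR}. Li and Wang \cite[Theorem 1.1]{LW} considered drifts with
\begin{equation}\label{LWdrift}
\gamma_0(x)-\gamma_0(y)\le\begin{cases}k_1(x-y)\log\frac{4l_0}{x-y},&0<x-y\le l_0,\\-k_2(x-y),&x-y>l_0,\end{cases}
\end{equation}
where $k_2>0$; this implies \eqref{D}. Their theorem asserts exponential ergodicity in both distances under any one of three conditions:
\begin{itemize}
\item[(a)] $\gamma_1>0$ on $(0,\infty)$, and $\gamma_1(x)\ge cx^\beta$ near $0$ with $\beta<2$;
\item[(b)] $\nu(\d z)\ge c\I_{\{z\le1\}}z^{-1-\alpha}\,\d z$ with $\alpha\in(0,2)$, and $\gamma_2(x)\ge cx^\beta$ near $0$ with $\beta<\alpha$;
\item[(c)] $\int_0^rz^2\,\nu(\d z)\ge cr^{2-\alpha}$ for $r\le1$, and $\gamma_2(x)-cx^\beta$ is non-decreasing, with $1\le\beta<\alpha<2$.
\end{itemize}
It asserts strong ergodicity if $-k_2(x-y)$ is replaced by $-k_2(x-y)^\delta$ with $\delta>1$. Later work also relies on non-degenerate noise. For linear branching rates, \cite{LLWZ} requires Grey's condition or an overlap of the jump measures with their translates, and \cite{CM} requires an absolutely continuous part of $\nu$. For locally Lipschitz coefficients with $\gamma_0(0)>0$ and $\gamma_0(x)\le C-cx^\delta$, $\delta>1$, Li, Zheng and Zhou \cite[Theorem 2.5]{LZZ} prove strong ergodicity if $\gamma_1>0$ on $(0,\infty)$, or if $\nu$ satisfies the bound in (b) and $\int_0^1z\,\nu(\d z)=\infty$.

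We replace these conditions by necessary and sufficient ones. With the convention $0\cdot\infty=0$, put
$$m=\int_0^\infty z\,\nu(\d z)\in(0,\infty],\qquad b(x)=\gamma_0(x)-m\gamma_2(x)\in[-\infty,\infty).$$
Call $x\ge0$ a \emph{floor} if $\gamma_1(x)=0$ and $b(x)\ge0$, and a \emph{ceiling} if $\gamma_1(x)=\gamma_2(x)=0$ and $\gamma_0(x)\le0$. The floors form a compact set containing $0$, and the ceilings form a closed set. Let
$$x_*=\text{the largest floor},\qquad x^*=\text{the smallest ceiling}\quad(x^*=\infty\text{ if there is none}).$$
Finally, put
$$\psi(\theta)=\int_0^\infty(e^{-\theta z}-1+\theta z)\,\nu(\d z),\qquad q(x)=1+\frac{\gamma_0^-(x)}x+\frac{\gamma_1(x)}{x^2}+\gamma_2(x)\psi(1/x).$$

\begin{theorem}\label{t1}
\begin{itemize}
\item[(1)] If $x_*<x^*$, the process is exponentially ergodic in $W_1$ and in total variation.
\item[(2)] If $x_*>x^*$, it is ergodic in neither distance.
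\item[(3)] If $x_*=x^*$, it is exponentially ergodic in total variation if and only if it hits this point with positive probability from every initial state. It is then also exponentially ergodic in $W_1$.
\end{itemize}
Suppose in addition that, for large $x$,
\begin{equation}\label{R}
q(x)\le Cq(y)\quad\text{whenever }x\le y\le2x.
\end{equation}
Then the process is strongly ergodic if and only if it is exponentially ergodic in total variation and $\int_1^\infty\frac{\d x}{xq(x)}<\infty$.
\end{theorem}

In particular, if $\gamma_0(0)>0$ and $\gamma_1+\gamma_2>0$ on $(0,\infty)$, the process is exponentially ergodic for \emph{every} $\nu$, with no modulus of continuity for $\gamma_0$ and no condition on the noise near $0$. Condition \eqref{R} holds, for instance, if $\gamma_0^-$ and $\gamma_1$ are non-decreasing. Case (3) is made explicit in Theorem \ref{Ttrap}.

Contractivity is governed by a different condition. Call a floor $p$ a \emph{holding point} if $b(p)=0$ and $\rho(p):=\gamma_2(p)\nu(\R_+)<\infty$. The process started at such a point stays there for an exponential time of rate $\rho(p)$. We use the condition
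\begin{equation}\label{H}
\gamma_0(x)-\gamma_0(y)\le K(1+x),\qquad 0\le y\le x,
\end{equation}
which holds under \eqref{LWdrift} and for every one-sided Lipschitz drift.

\begin{theorem}\label{t2}
Suppose that $\gamma_0\in C^1(\R_+)$ satisfies \eqref{H} and that $\gamma_1,\gamma_2\in C^2(\R_+)$. The process is $W_1$-contractive if and only if $x_*\le x^*$ and every holding point $p$ satisfies
\begin{equation}\label{crit}
\gamma_1'(p)>0\qquad\text{or}\qquad\gamma_0'(p)<m\gamma_2'(p)+\gamma_2(p)\nu(\R_+).
\end{equation}
\end{theorem}

The first alternative can occur only at $p=0$. Section \ref{S3} contains versions for non-smooth coefficients.

\begin{remark}
(1) Let $\gamma_1=0$, $\gamma_2(x)=x$, $\nu=\delta_1$ and $\gamma_0(x)=x+\kappa(1-x)(2-x)(3-x)$ with $\kappa>0$. The process is strongly ergodic for every $\kappa$. Its holding points are $1,2,3$, and it is $W_1$-contractive exactly when $\kappa<2$.

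(2) The logistic branching process, with $\gamma_0(x)=ax-x^2$, $\gamma_1(x)=cx$ and $\gamma_2(x)=x$, is $W_1$-contractive if and only if $c>0$ or $a<m$. Thus contractivity does not require extinction in finite time.

(3) Floors must be taken into account even under (b). Let $\gamma_0(x)=4x-x^2$, $\gamma_1=0$, $\gamma_2(x)=x^{1/4}$ and $\nu(\d z)=\I_{\{z\le1\}}z^{-3/2}\,\d z$. The equation is well posed, since the coefficients are locally Lipschitz on $(0,\infty)$ and the supermartingale $e^{-4t}X_t$ is absorbed at $0$. Both \eqref{LWdrift} and (b) hold, with $\alpha=1/2$ and $\beta=1/4$. But $m=2$ and $b(1)=1$, so $x^*=0<x_*$ and the process is not ergodic. Hence \cite[Theorem 1.1(2)]{LW}, as stated in the arXiv version, needs the extra hypothesis $x_*=0$ when $\gamma_0(0)=0$ and $m<\infty$. With this correction it is contained in our results; see Remark \ref{cmp}.
\end{remark}

Our proofs use the absence of negative jumps in place of a coupling that has to succeed. For Theorem \ref{t1}, the main step is to show that some passage time has a non-singular law. Non-constant coefficients are known to smooth a singular L\'evy noise through the times of its jumps \cite{NS,Ku}. Here the coefficients are merely continuous and no flow can be differentiated, so we use an approximate harmonicity argument instead. For Theorem \ref{t2}, we prove a Lipschitz bound for the integrated semigroup, first away from the floors and then near each floor. The relation between such bounds and $W_1$-contraction was studied for diffusions in \cite{CLW}; see \cite{Cl} for monotone jump-diffusions.

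Section \ref{S2} introduces the coupling and the passage times. Section \ref{S3} states the general results, and Section \ref{S4} proves them.

\section{The strong solution, its coupling process and its passage times}\label{S2}

\subsection{Generator and invariant intervals}
Sufficient conditions for well-posedness are given in \cite{FL,LYZ}. The solution is unique in law and is a strong Markov process with generator
$$Lf(x)=\gamma_0(x)f'(x)+\tfrac12\gamma_1(x)f''(x)+\gamma_2(x)\int_0^\infty\big(f(x+z)-f(x)-zf'(x)\big)\,\nu(\d z).$$
For functions that are unbounded or singular at $0$, we use Dynkin's formula as an inequality, justified by localization and Fatou's lemma. Constants $c,C>0$ may change from line to line. By \eqref{D}, there are $k,C_0>0$ with
\begin{equation}\label{mom}
\Ee^xX_t\le e^{-kt}x+C_0.
\end{equation}
We have $Le^{-\theta x}=\Psi(x,\theta)e^{-\theta x}$, where
$$\Psi(x,\theta)=-\gamma_0(x)\theta+\tfrac12\gamma_1(x)\theta^2+\gamma_2(x)\psi(\theta).$$
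As $\theta\uparrow\infty$, $\Psi(x,\theta)/\theta$ increases to $\infty$ if $\gamma_1(x)>0$, and to $-b(x)$ otherwise. By compactness and \eqref{D},
\begin{equation}\label{pos}
\text{on a closed set containing no floor, }\Psi(\cdot,\theta)>0\text{ for all large }\theta.
\end{equation}

\begin{lemma}\label{Linv}
If $p$ is a floor, then $[p,\infty)$ is invariant. If $p$ is a ceiling, then $[0,p]$ is invariant.
\end{lemma}
\begin{proof}
Let $p$ be a floor and $p\le x<n$. Replace $\gamma_i(y)$ by $\gamma_i((y\vee p)\wedge n)$, $y\in\R$. The new coefficients are bounded and continuous, so the new equation has a weak solution $X'$ started at $x$ \cite{St}. Let $f\in C_b^2(\R)$ be non-increasing and zero on $[p,\infty)$. The new generator applied to $f$ vanishes on $[p,\infty)$, and at $y<p$ it equals
$$b(p)f'(y)+\gamma_2(p)\int(f(y+z)-f(y))\,\nu(\d z)\le0.$$
Hence $\Ee f(X'_t)=0$, and $X'\ge p$. So $X'$ solves \eqref{sde} until it exceeds $n$, and uniqueness in law gives the claim. For a ceiling use $\gamma_i((y\vee0)\wedge p)$. There are then no jumps, and the same argument applies at both endpoints.
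\end{proof}

\subsection{Markovian coupling}
We use the coupling of \cite[Remark 2.4]{LW}. For $x\ge y$, let $X$ start at $x$ and be driven by $(B,N)$, and let $Y$ start at $y$ and be driven by $(-B,N)$. Since $\gamma_2$ is non-decreasing, $Z=X-Y$ has no negative jump while it is nonnegative. So the two processes meet before they cross, and we set $Y=X$ from then on. Thus $Z\ge0$ and
$$D_t(x,y):=W_1(P_t(x,\cdot),P_t(y,\cdot))=\Ee^xX_t-\Ee^yX_t=\Ee Z_t.$$
Let $\tilde L$ be the generator of $(X,Y)$. For $\Phi(x,y)=(x-y)g(x)$ with $g\in C_b^2$, and for $x>y$, It\^o's formula gives
\begin{equation}\label{coup}\begin{split}
\tilde L\Phi(x,y)={}&(\gamma_0(x)-\gamma_0(y))g(x)+(x-y)Lg(x)+\big(\gamma_1(x)+\sqrt{\gamma_1(x)\gamma_1(y)}\big)g'(x)\\
&+(\gamma_2(x)-\gamma_2(y))\int_0^\infty z\big(g(x+z)-g(x)\big)\,\nu(\d z).
\end{split}\end{equation}

\subsection{Passage times}
Let $\tau_y=\inf\{t\ge0:X_t=y\}$. There are no negative jumps, so the passage times downwards across adjacent intervals are independent and add up.

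\begin{lemma}\label{Lpass}
\begin{itemize}
\item[(1)] Let $J$ be a compact interval containing no floor. For $y\le x\le y'$ in $J$, the exit time $\sigma$ from $(y,y')$ satisfies $\Ee^x\sigma+\Ee^x(X_\sigma-y)\le C_J(x-y)$. If $x<y'$, then $\Pp^x(X_\sigma\ge y')<1$.
\item[(2)] If $p>x_*$, then $\Ee^x\int_0^{\tau_y}(1+X_s)\,\d s\le C_p(x-y)$ for all $x\ge y\ge p$.
\item[(3)] If $R<x^*$, the exit time $\sigma$ from $[0,R)$ satisfies $\sup_{x\le R}\Ee^x(\sigma+X_\sigma)<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By \eqref{pos}, for large $\theta$ the function $f(x)=1-e^{-\theta(x-y)}$ satisfies $Lf\le-c$ on $[y,y']$. So $c\,\Ee^x\sigma+\Ee^xf(X_\sigma)\le f(x)\le\theta(x-y)$. This bounds $\Ee^x\sigma$, and bounds $\Pp^x(X_\sigma\ge y')$ by $f(x)/f(y')$. Finally, $\Ee^xX_\sigma\le x+C\Ee^x\sigma$.

(2) By \eqref{D} and \eqref{pos}, for large $\theta$ and then large $M$, the increasing Lipschitz function $f(x)=x-Me^{-\theta x}$ satisfies $Lf\le-c(1+x)$ on $[p,\infty)$.

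(3) Take $z_0$ with $\nu((0,z_0])>0$. There is no ceiling in $[0,R]$, so for large $\theta$ we have $2\gamma_0+\theta\gamma_1+\theta\gamma_2\int_0^{z_0}z^2\,\nu(\d z)>0$ on $[0,R]$. A convex Lipschitz $C^2$ function $f$ equal to $e^{\theta x}$ on $[0,R+z_0]$ then satisfies $Lf\ge c$ on $[0,R]$. Since $\int_1^\infty z\,\nu(\d z)<\infty$, we can flatten $f$ far out, making it bounded and keeping $Lf\ge c/2$ on $[0,R]$. This bounds $\Ee^x\sigma$, and hence $\Ee^xX_\sigma$.
\end{proof}

\section{General results in the $L^1$-Wasserstein and total variation distances}\label{S3}

\begin{theorem}\label{TV}
Suppose that $x_*<x^*$, or that $x_*=x^*$ and $\Pp^x(\tau_{x_*}<\infty)>0$ for all $x$. Then there are a unique invariant probability measure $\pi$ and constants $C,\lambda>0$ such that
\begin{equation}\label{wTV}
\int_{\R_+}(1+z)\,|P_t(x,\cdot)-\pi|(\d z)\le C(1+x)e^{-\lambda t},\qquad t,x\ge0.
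\end{equation}
\end{theorem}

If $x_*=x^*=p$, all three coefficients vanish at $p$, so $p$ is absorbing. When $p>0$, the processes $X-p$ (for $X_0\ge p$) and $p-X$ (for $X_0\le p$) solve equations of the form \eqref{sde} with $x_*=x^*=0$. In the second case there are no jumps, and we continue the coefficients beyond $p$ by zero diffusion and the drift $-\gamma_0(0)x/p$, noting that $\gamma_0(0)>0$. It therefore suffices to treat $p=0$.

For $n\in\mathbb Z$, let $q_n^-$ and $q_n^+$ be the minimum and the maximum of $q$ on $[2^n,2^{n+1}]$. Under \eqref{R} near $0$, the series $\sum_{n<0}1/q_n^\pm$ and the integral $\int_0^1\frac{\d x}{xq(x)}$ converge or diverge together. The same is true at infinity. Put
$$\chi(x)=L\log(x)=\frac{\gamma_0(x)}x-\frac{\gamma_1(x)}{2x^2}-\gamma_2(x)\int_0^\infty\Big(\frac zx-\log\Big(1+\frac zx\Big)\Big)\,\nu(\d z).$$

\begin{theorem}\label{Ttrap}
Let $x_*=x^*=0$.
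\begin{itemize}
\item[(1)] If $\sum_{n<0}1/q_n^-<\infty$ and $\gamma_0^+(x)=o(xq(x))$ as $x\to0$, then \eqref{wTV} holds. Conversely, ergodicity in total variation implies $\sum_{n<0}1/q_n^+<\infty$.
\item[(2)] If $\chi(x)+\eps\gamma_0^+(x)/x\le-\eps$ near $0$ for some $\eps>0$, the process is exponentially ergodic in $W_1$. If $\liminf_{x\to0}\chi(x)\ge0$, it is not.
\end{itemize}
\end{theorem}

Suppose that $\gamma_0^+(x)=O(x)$ near $0$. Under \eqref{R} near $0$, the criterion in total variation is then $\int_0^1\frac{\d x}{xq(x)}<\infty$, a state-dependent form of Grey's condition \cite{Gr}. If $\chi(0+)$ exists, the criterion in $W_1$ is $\chi(0+)<0$, an invasion-rate condition in the spirit of \cite{HN}. Earlier boundary tests for \eqref{sde} and its subclasses are in \cite{LYZ,MYZ,FLZ,Re}.

We turn to contractivity. Away from the floors, no local regularity is needed.

\begin{theorem}\label{TW}
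Let $x_*<x^*$. Suppose that \eqref{H} holds and that $\gamma_0$ is one-sided Lipschitz in a neighbourhood of each floor.
\begin{itemize}
\item[(1)] If there is no holding point, the process is $W_1$-contractive. This is the case if $\nu(\R_+)=\infty$, or if $\gamma_1>0$ on $(0,\infty)$.
\item[(2)] Suppose that, near each holding point $p$, the functions $\gamma_0,\gamma_2$ are $C^1$ and $\gamma_1(x)=O((x-p)^2)$. Then the process is $W_1$-contractive if and only if $b'(p)<\rho(p)$ at every holding point.
\end{itemize}
\end{theorem}

Put $h(x)=\gamma_0(x)-\min_{[0,x]}\gamma_0$. Then $\gamma_0-h$ is non-increasing, and \eqref{H} says that $h(x)\le K(1+x)$. Let $\omega_n=1+2^{-n}\max_{[2^n,2^{n+1}]}h$.

\begin{theorem}\label{TW0}
Let $x_*=x^*=0$ and assume \eqref{H}. The process is $W_1$-contractive if either
\begin{itemize}
\item[(A1)] $\sum_{n<0}\omega_n/q_n^-<\infty$; or
\item[(A2)] $h(x)=O(x)$ near $0$, and $\limsup_{x\to0}(\gamma_0(x)-m'\gamma_2(x))/x<0$ for some $m'<m$.
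\end{itemize}
Suppose moreover that $\gamma_0'(0)\in\R$ and $\gamma_2'(0)\in[0,\infty]$ exist and that \eqref{R} holds near $0$. If $m=\infty$ and $\gamma_2'(0)=0$, suppose also that $\gamma_2(y)\le C(y/x)^s\gamma_2(x)$ for $y\le x\le1$ and some $s>1$. Then the process is $W_1$-contractive if and only if
$$\int_0^1\frac{\d x}{xq(x)}<\infty\qquad\text{or}\qquad\gamma_0'(0)<m\gamma_2'(0).$$
\end{theorem}

\begin{theorem}\label{TS}
If \eqref{wTV} holds and $\sum_{n>0}1/q_n^-<\infty$, the process is strongly ergodic. Conversely, strong ergodicity implies $\sum_{n>0}1/q_n^+<\infty$.
\end{theorem}

\begin{remark}\label{cmp}
(1) Assume \eqref{LWdrift} and one of (a)--(c). There is no positive ceiling, so Theorem \ref{TV} applies if $\gamma_0(0)>0$. If $\gamma_0(0)=0$, then $x^*=0$. Also $x_*=0$, except possibly under (b) with $m<\infty$. Near $0$ we have $q(x)\ge cx^{-\eps}$ for some $\eps>0$, and $h(x)=O(x\log(1/x))$. So Theorem \ref{Ttrap}(1) and (A1) apply whenever $x_*=0$. A drift with $\gamma_0(x)\le C-cx^\delta$, $\delta>1$, satisfies the series condition of Theorem \ref{TS}. This recovers the corrected \cite[Theorem 1.1]{LW}, as well as \cite[Theorem 2.5]{LZZ}.

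(2) Our contraction results do not cover drifts that fail to be one-sided Lipschitz near a floor when $x_*<x^*$. Some such drifts are allowed in \cite[Theorem 3.1]{LW}, under stronger conditions on the noise. We also do not obtain explicit rates.

(3) Condition \eqref{R} cannot be dropped from Theorem \ref{t1}. Take $\gamma_2=0$, $\gamma_0(x)=1-x$, and $\gamma_1$ smooth and positive on $(0,\infty)$. For large $x$, let $\gamma_1(x)=x^3$ outside the intervals $[2^n,2^n+1]$, and let $1/\gamma_1$ have integral $1$ over each of them. Then $\int_1^\infty\frac{\d x}{xq(x)}<\infty$. However, for large $n$ and $2^{n-1}\le x\le2^n$,
$$\int_x^\infty\frac2{\gamma_1(y)}\exp\Big(\int_x^y\frac{2\gamma_0}{\gamma_1}\Big)\,\d y\ge2^{-n}(1-e^{-2^{n+1}}).$$
The left side is thus not integrable at infinity. By Feller's test, $\infty$ is not an entrance boundary, and the process is not strongly ergodic.
\end{remark}

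\begin{example}\label{Ex}
Let $\gamma_0(x)=ax-x^2$, $\gamma_i(x)=c_ix^{r_i}$ with $c_i,r_i>0$ for $i=1,2$, and $\psi(\theta)=\theta^\alpha$ with $1<\alpha<2$. If $r_1<2$ or $r_2<\alpha$, the process is strongly ergodic and $W_1$-contractive. Otherwise it is not ergodic in total variation, it is $W_1$-contractive if and only if $a<0$, and it is exponentially ergodic in $W_1$ if and only if
$$a<\tfrac12c_1\I_{\{r_1=2\}}+c_2\Gamma(\alpha)\I_{\{r_2=\alpha\}}.$$
\end{example}

\section{Proofs}\label{S4}

\subsection{Lemmas}
The first lemma is Harris' theorem, with the proof of \cite{HM}.

\begin{lemma}\label{Lharris}
If for every $R$ there is $t$ with $\sup_{x,y\le R}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm Var}<2$, then the conclusion of Theorem \ref{TV} holds.
\end{lemma}
\begin{proof}
Take $R=8C_0$, with $C_0$ from \eqref{mom}. The supremum is non-increasing in $t$. So we can choose $t$ with $e^{-kt}\le1/4$ for which it is at most $2(1-\alpha)$, where $\alpha>0$. Put $\eps=\alpha/(4C_0)$ and $d(x,y)=\I_{\{x\ne y\}}(1+\eps(x+y))$. Under a maximal coupling at time $t$, the mean of $d$ is at most $1+\eps(x+y)/2$ if $x+y\ge R$, and at most $1-\alpha/2+\eps(x+y)/4$ otherwise. Hence $P_t$ is a strict contraction for the transport distance of $d$, which is $\int(\frac12+\eps z)|\mu-\mu'|(\d z)$. Banach's fixed point theorem and \eqref{mom} complete the proof.
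\end{proof}

\begin{lemma}\label{Lac}
If $x_*<x^*$, there are $x_*<p<x<x^*$ such that the law of $\tau_p$ under $\Pp^x$ has a non-zero absolutely continuous part.
\end{lemma}
\begin{proof}
\emph{Case I: $\gamma_1>0$ on some $[p,p']\subset(x_*,x^*)$.} Fix $x\in(p,p')$, and let $\sigma$ be the exit time from $(p,p')$. Under $\Pp^x$, $\tau_p$ is the sum of the independent passage times across the cells of any partition of $[p,x]$. For fine partitions these are uniformly small, by Lemma \ref{Lpass}(2). So $\tau_p$ is infinitely divisible. Let $\phi(\lambda)=-\log\Ee^xe^{-\lambda\tau_p}$, and let $\Pi$ be the L\'evy measure.

For large $\theta$ we have $c_1\theta^2\le\Psi(\cdot,\theta)\le c_2\theta^2$ on $[p,p']$. Up to time $\sigma$, the process $e^{-\lambda t-\theta(X_t-p)}$ is therefore a bounded submartingale if $\lambda=c_1\theta^2$, and a supermartingale if $\lambda=c_2\theta^2$. A path leaving upwards must revisit $x$ before it reaches $p$. Hence
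\begin{align*}
e^{-\theta(x-p)}&\le e^{-\phi(c_1\theta^2)}+e^{-\theta(p'-p)},\\
e^{-\phi(c_2\theta^2)}&\le e^{-\theta(x-p)}+\Pp^x(X_\sigma\ge p')\,e^{-\phi(c_2\theta^2)}.
\end{align*}
By Lemma \ref{Lpass}(1), $c\sqrt\lambda\le\phi(\lambda)\le C\sqrt\lambda$ for large $\lambda$. So $\phi$ has no linear term, and $\Pi((t,\infty))\le Ct^{-1/2}$ for $t\le1$. For large $\lambda$, the regions $t<\eps/\lambda$ and $t>1/(\eps\lambda)$ thus contribute at most $C\sqrt{\eps\lambda}$ to $\int(1\wedge\lambda t)\,\Pi(\d t)\ge\phi(\lambda)$. Fixing $\eps$ small, we get $\Pi([\eps/\lambda,1/(\eps\lambda)])\ge c\sqrt\lambda$. Therefore
$$|\Ee^xe^{i\eps\lambda\tau_p}|\le\exp\big(-c(1-\cos\eps^2)\sqrt\lambda\big)$$
for large $\lambda$, and $\tau_p$ has a density.

\emph{Case II: $\gamma_1=0$ on $(x_*,x^*)$.} This interval contains no floor and no ceiling, so $b<0$ and $\gamma_2>0$ on it. Since $\gamma_2$ is non-decreasing, $x^*=\infty$. On $(x_*,\infty)$ put $a=1/|b|$, so that $a=0$ if $m=\infty$. By Dini's theorem, $\theta/\Psi(\cdot,\theta)\to a$ locally uniformly as $\theta\to\infty$. For $y>x_*$ and $y'=y+z$, direct computation gives
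\begin{equation}\label{kappa}
\frac{1+a(y')\gamma_0(y)}{\gamma_2(y)}-\frac{1+a(y')\gamma_0(y')}{\gamma_2(y')}=\frac{\kappa(y,z)}{\gamma_2(y)},\qquad
\kappa(y,z)=\begin{cases}1-\gamma_2(y)/\gamma_2(y'),&m=\infty,\\1-b(y)/b(y'),&m<\infty.\end{cases}
\end{equation}
Choose $0<z_1<z_2$ with $\nu([z_1,z_2])>0$. We have $\gamma_2(x_*)=0$ if $m=\infty$, and $b(x_*)=0$ if $m<\infty$. So we can choose $x_*<p<x<p'<x_*+z_1$ such that $\kappa\ge1/2$ on $[p,p']\times[z_1,z_2]$. Let $J=[p,p'+z_2+1]$, and fix $\eps\in(0,1)$.

\emph{Step 1: short passages.} Put $A=\int_y^{y+\ell}a$. Then $\tau_y\ge A$ almost surely under $\Pp^{y+\ell}$. Indeed, if $m<\infty$, then $X$ is the sum of the drift $\int b(X_s)\,\d s$ and of positive jumps. We claim that there is $\delta\in(0,\eps]$ such that, for all $y\in J$ and all small $\ell>0$,
\begin{equation}\label{short}
\Ee^{y+\ell}[(\tau_y-A)\wedge\delta]\le8\eps\ell.
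\end{equation}
Choose $r>0$ such that $a\le a(y)+\eps$ on $[y,y+r]$ for all $y\in J$. For large $\lambda$ and $\theta=(a(y)+2\eps)\lambda$, we then have $\Psi(\cdot,\theta)\ge\lambda$ on $[y,y+r]$. Stop the submartingale $e^{-\lambda t-\theta(X_t-y)}$ when $X$ leaves $(y,y+r)$. By Lemma \ref{Lpass}(1), $e^{-\theta\ell}\le\Ee^{y+\ell}e^{-\lambda\tau_y}+C\ell/r$. Hence
$$\Ee^{y+\ell}[1-e^{-\lambda(\tau_y-A)}]\le\ell(2\eps\lambda+C/r)+o(\ell)\le4\eps\lambda\ell,$$
if $\lambda$ is large and then $\ell$ is small. Since $s\wedge\delta\le2\delta(1-e^{-s/\delta})$, this gives \eqref{short} with $\delta=1/\lambda$.

\emph{Step 2: a harmonic function.} Let $g\in C_c^\infty(\R)$ satisfy $0\le g\le1$ and $\int g\le\delta$. For $t\in\R$ and $y\ge p$, put
$$v(t,y)=\Ee^y\int_{-\infty}^{t+\tau_p}g(s)\,\d s,\qquad w(t,y)=\partial_tv(t,y)=\Ee^yg(t+\tau_p).$$
Then $0\le v\le\delta$ and $0\le w\le1$. Both functions are Lipschitz, by Lemma \ref{Lpass}(2). The strong Markov property gives $v(t,y+\ell)=\Ee^{y+\ell}v(t+\tau_y,y)$. By \eqref{short}, this differs from $v(t+A,y)$ by at most $8\eps\ell$. Consequently, for small $s$ and $\ell$ of either sign,
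\begin{equation}\label{taylor}
\big|v(t+s,y+\ell)-v(t,y)-w(t,y)(s+a(y)\ell)\big|\le8\eps|\ell|+o(|s|+|\ell|),
\end{equation}
uniformly in $t\in\R$ and $y,y+\ell\in J$.

\emph{Step 3: translating the function.} Let $\vartheta$ be the inverse of $t\mapsto\int_0^t\gamma_2(X_s)\,\d s$. By Lamperti's time change,
$$\xi_s=X_{\vartheta_s}-X_0-\int_0^{\vartheta_s}\gamma_0(X_t)\,\d t$$
is a L\'evy process with Laplace exponent $\psi$ (extended independently if the clock stops). Its law does not depend on $X_0>x_*$. Fix $r>0$ with $2r<\min\{p-x_*,z_1,1\}$. For small $u>0$, put
$$\eta=u\wedge\inf\{s:|\xi_s|>r\},\qquad H=\vartheta_\eta,\qquad E=\int_0^H\gamma_0(X_t)\,\d t.$$
Start from $y_0\in J$. Before time $H$ the process stays within $2r$ of $y_0$. We have $X_H=y_0+\xi_\eta+E$, $c\eta\le H\le Cu$ and $|E|\le Cu$. As $u\to0$, we have $\xi_\eta\to0$, $H/u\to1/\gamma_2(y_0)$ and $E/u\to\gamma_0(y_0)/\gamma_2(y_0)$ in probability, uniformly in $y_0$.

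Let $y\in[p,p']$, $z\in[z_1,z_2]$, $y'=y+z$ and $y_0\in\{y,y'\}$. Apply \eqref{taylor} at $(t,y'+\xi_\eta)$ with increments $(H,E)$ when $\xi_\eta$ is small, and use the Lipschitz bound on $v$ otherwise. For small $u$, this gives
$$\Ee^{y_0}v(t+H,X_H+y'-y_0)=\Ee v(t,y'+\xi_\eta)+u\,w(t,y')\frac{1+a(y')\gamma_0(y_0)}{\gamma_2(y_0)}+O(\eps u),$$
uniformly in $t,y,z$. The constant in $O(\eps u)$ depends on neither $\eps$ nor $g$. For $y_0=y'$ the left side equals $v(t,y')$, because $H\le\tau_p$. Subtract the two identities and use \eqref{kappa}. For small $u$ we obtain
\begin{align*}
\Ee^yv(t+H,X_H+z)-v(t,y+z)&\ge\frac{u\,w(t,y+z)}{2\gamma_2(y)}-C\eps u\\
&\ge\Ee^y\int_0^H\big(\tfrac12w(t+s,X_s+z)-C'\eps\big)\,\d s.
\end{align*}

Let $\sigma$ be the exit time from $(p,p')$. Start from $x$ and iterate the stopping time $H$ until an iterate is at least $\sigma$. This takes finitely many steps, because the successive copies of $\eta$ are independent, identically distributed and positive. The last iterate is at most $\sigma+Cu$. Summing the inequalities and using $0\le v\le\delta\le\eps$, we get
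\begin{equation}\label{acb}
\Ee^x\int_0^\sigma w(s,X_s+z)\,\d s\le C\eps,\qquad z\in[z_1,z_2].
\end{equation}

\emph{Step 4: conclusion.} Define the non-zero finite measure
$$\mu(\cdot)=\int_{[z_1,z_2]}\nu(\d z)\,\Ee^x\int_0^\sigma\Pp^{X_s+z}(s+\tau_p\in\cdot)\,\d s.$$
By \eqref{acb}, $\int g\,\d\mu\le C\eps$ for every $g$ as in Step 2. The indicator of a compact Lebesgue-null set is dominated by such a $g$, for every $\eps$. So $\mu$ is absolutely continuous. A jump of size at least $z_1>p'-p$ takes the process out of $(p,p')$. The compensation formula and the strong Markov property at $\sigma$ therefore give $\Pp^x(\tau_p\in\cdot)\ge\gamma_2(p)\mu$.
\end{proof}

We shall use two elementary inequalities. First, if $f_0'\ge0$ and $f_1'=\varphi f_0'$, where $\varphi\ge0$ is non-increasing and $C^1$, then term-by-term comparison gives
\begin{equation}\label{chain}
Lf_1\le\varphi Lf_0.
\end{equation}
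Second, for $r>0$, the formula for $\Psi$ gives
\begin{equation}\label{expr}
L\big(1-e^{-x/r}\big)\le\gamma_0^+(x)/r-\tfrac12e^{-2}(q(x)-1)\I_{[r,2r]}(x).
\end{equation}

\begin{lemma}\label{Lglue}
Let $x_*=0$. Let $f_0\in C(\R_+)\cap C^2(0,\infty)$ be concave, with $f_0'>0$. Suppose that $Lf_0\le-w$ on $(0,\eps]$, where $w\ge c\gamma_0^+$. Then, for suitable $\theta,\eta>0$, the function
$$f(x)=\eta x+\int_0^xe^{-\theta y}f_0'(y)\,\d y$$
satisfies $Lf\le-c'w$ on $(0,\eps]$ and $Lf(x)\le-c'x$ on $[\eps,\infty)$, for some $c'>0$.
\end{lemma}
\begin{proof}
By \eqref{pos}, choose $\theta$ with $\Psi(\cdot,\theta)>0$ on $[\eps,\infty)$. Let $f_1$ be the integral term. Apply \eqref{chain} with $\varphi=e^{-\theta x}$, and again with $\varphi=f_0'$. This gives $Lf_1\le e^{-\theta x}Lf_0$ and $Lf_1\le-f_0'e^{-\theta x}\Psi(x,\theta)/\theta$. Since $Lf=Lf_1+\eta\gamma_0$, it suffices by \eqref{D} to take $\eta$ small.
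\end{proof}

\begin{lemma}\label{Lslow}
There is $c>0$ such that $\Ee^{2^{n+1}}e^{-\tau_{2^n}}\le1-c/q_n^+$ for all $n\in\mathbb Z$.
\end{lemma}
\begin{proof}
Let $r=2^n$ and $f(x)=((2-x/r)^+)^3$. Then $Lf\le Cq_n^+$ on $[r,2r]$, with $C\ge1$, and $Lf=0$ on $[2r,\infty)$. So $\Pp^{2r}(\tau_r\le t)\le Cq_n^+t$. Take $t=1/(2Cq_n^+)$, which is at most $1/2$.
\end{proof}

For $x\ge y$, define
$$S(x,y)=\sup_{t\ge0}\Big(D_t(x,y)+\int_0^tD_s(x,y)\,\d s\Big),\qquad G_t(x)=\Ee^x\int_0^t(X_s+h(X_s))\,\d s.$$
Note that $S(x,y')\le S(x,y)+S(y,y')$ for $x\ge y\ge y'$.

\begin{lemma}\label{LS}
\begin{itemize}
\item[(1)] If $S(x,y)\le C(x-y)$ for all $x\ge y$, the process is $W_1$-contractive.
\item[(2)] Under \eqref{H}, $S(x,y)\le x-y+\sup_t(G_t(x)-G_t(y))$. Moreover, for every finite stopping time $\sigma$,
\begin{equation}\label{shift}
G_t(x)\le\Ee^x\int_0^\sigma(X_s+h(X_s))\,\d s+\Ee^xG_t(X_\sigma).
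\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(1) For $s\le t$ we have $D_t(x,y)=\Ee D_{t-s}(X_s,Y_s)\le CD_s(x,y)$. Integrating in $s$ gives $tD_t(x,y)\le C^2(x-y)$. Now iterate this bound at $t=2C^2$.

(2) Since $\gamma_0-h$ is non-increasing, $\gamma_0(X_s)-\gamma_0(Y_s)\le h(X_s)-h(Y_s)$. By localization, \eqref{mom} and \eqref{H},
$$\Ee Z_t\le x-y+\Ee\int_0^t(h(X_s)-h(Y_s))\,\d s.$$
Adding $\int_0^t\Ee Z_s\,\d s$ gives the first claim. For \eqref{shift}, bound the integral over $[0,t]$ by the integral over $[0,\sigma+t]$.
\end{proof}

\begin{lemma}\label{Lnec}
Let $p$ be a holding point at which the right derivatives of $\gamma_0$ and $\gamma_2$ exist, with
$$m\gamma_2'(p)+\rho(p)\le\gamma_0'(p)<\infty.$$
Let $s>1$ and $Q_n\ge1$ be such that, for all small $r=2^n$,
\begin{itemize}
\item $\gamma_1(p+y)\le Q_nr^2$ for $r\le y\le2r$;
\item if $m=\infty$, then $\gamma_2(p+y)\psi(1/r)\le Q_n(y/r)^s$ for $0\le y\le2r$.
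\end{itemize}
If the process is $W_1$-contractive, then $\sum_{n<0}1/Q_n<\infty$.
\end{lemma}
\begin{proof}
Start the coupling at $(p+x,p)$. By contractivity, $\Ee Z_t\le Cxe^{-2\lambda t}$ for some $\lambda>0$. By pathwise uniqueness, $Y$ stays at $p$ until its first jump, which occurs at rate $\rho=\rho(p)$. The process $Z$, killed at that time, has generator
\begin{align*}
\mathcal Af(y)={}&(\gamma_0(p+y)-\gamma_0(p))f'(y)+\tfrac12\gamma_1(p+y)f''(y)-\rho f(y)\\
&+(\gamma_2(p+y)-\gamma_2(p))\int_0^\infty(f(y+z)-f(y)-zf'(y))\,\nu(\d z).
\end{align*}
Fix a concave non-decreasing $\varphi\in C^2(\R_+)$ that is the identity on $[0,1]$ and is constant on $[2,\infty)$. Put $f(y)=r\varphi(y/r)$. Then $0\le f-yf'\le2r\I_{\{y\ge r\}}$ and $|f''|\le Cr^{-1}\I_{[r,2r]}$.

If $m<\infty$, the integral in $\mathcal Af$ is at least $-mf'(y)$. For small $r$, the drift and jump terms together are then at least $(\rho-\lambda)yf'(y)$. If $m=\infty$, then $\gamma_2(p)=\rho=0$ and $\gamma_0'(p)\ge0$. The drift term is then at least $-\lambda yf'(y)$, and the integral is at least $-Cr\psi(1/r)\I_{\{y\le2r\}}$. In both cases, for $r\le r_0$,
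$$\mathcal Af(y)+\lambda f(y)\ge-CQ_n\,r\min\{1,(y/r)^s\},\qquad y\ge0.$$
For $x\le r\le r_0$, Dynkin's formula now gives
$$x=f(x)\le CQ_n\,\Ee\int_0^\infty e^{\lambda t}\,r\min\{1,(Z_t/r)^s\}\,\d t.$$
Divide by $Q_n$ and sum over $n$. Since $\sum_{n\in\mathbb Z}2^n\min\{1,(y/2^n)^s\}\le Cy$, we obtain
$$x\sum_{x\le2^n\le r_0}\frac1{Q_n}\le C\int_0^\infty e^{\lambda t}\,\Ee Z_t\,\d t\le C'x.$$
Divide by $x$ and let $x\to0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{TV}]
We check the hypothesis of Lemma \ref{Lharris}. Suppose first that $x_*=x^*=p$. This point is absorbing. By the coupling and Lemma \ref{Linv}, for $y\le R$ and large $t$,
$$P_t(y,\{p\})\ge\min\{P_t(0,\{p\}),P_t(R,\{p\})\}>0.$$

Now let $x_*<x^*$, and take $p<x$ from Lemma \ref{Lac}. The process started at $p$ is regenerative, a cycle consisting of a visit to $[x,\infty)$ followed by a return to $p$. The cycle length has finite mean, by Lemma \ref{Lpass}(2) and (3). It contains the passage time from $x$ to $p$ as an independent summand, so its law has a non-zero absolutely continuous part. A regenerative process whose cycle length has these two properties converges in total variation \cite[Section VI.1]{As}. Thus $P_t(p,\cdot)$ converges in total variation. Lemma \ref{Lpass} also gives $\sup_{y\le R}\Ee^y\tau_p<\infty$. Hence $P_t(y,\cdot)$ converges to the same limit, uniformly in $y\le R$.
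\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttrap}]
(1) Convergence of the series implies $q(0+)=\infty$. The functions $1+s/2-\sqrt{1+s}$ and $e^{-s}-1+s$ are comparable on $\R_+$. So $L\sqrt x\le-c\sqrt x\,q(x)$ on some interval $(0,\eps]$. By \eqref{chain}, for $r=2^n$,
$$L\big(1-e^{-\sqrt{x/r}}\big)\le-cq_n^-\I_{[r,2r]}(x),\qquad0<x\le\eps.$$
The mean time spent in $[r,2r]$ before leaving $(0,\eps)$ is therefore at most $C/q_n^-$. Summing, we see that the exit time is finite. Since $\sqrt X$ is a supermartingale until then, the process started at $\eps/2$ exits at $0$ with positive probability. By Lemma \ref{Lpass}(2) and monotonicity, $0$ is hit with positive probability from every state. Theorem \ref{TV} applies.

Conversely, ergodicity in total variation forces $\pi=\delta_0$. By Lemma \ref{Lslow}, we then have $0<\Ee^1e^{-\tau_0}\le\prod_{n<0}(1-c/q_n^+)$.

(2) For $0<s<1$ and $u\ge0$, we have $(1+u)^{s-1}\le s+(1-s)(1+u)^{-1}$. Integrating this in the jump term gives
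$$Lx^s\le sx^s\big((1-s)\chi(x)+s\gamma_0(x)/x\big).$$
For small $s$, the hypothesis yields $Lx^s\le-c(x^s+\gamma_0^+(x))$ near $0$. Lemma \ref{Lglue} provides $f(x)\ge\eta x$ with $f(0)=0$ and $Lf\le-\lambda f$ on $(0,\infty)$. Hence $W_1(P_t(x,\cdot),\delta_0)=\Ee^xX_t\le\eta^{-1}f(x)e^{-\lambda t}$.

Conversely, suppose that $\liminf_{x\to0}\chi(x)\ge0$ and $\Ee^1X_t\le Ce^{-\lambda t}$. Take a convex non-increasing $f\in C^2(0,\infty)$ that vanishes for large $x$ and is such that $f+\log$ is constant on $(0,1]$. For $x\le1/2$ we have $|Lf(x)+\chi(x)|\le C\gamma_2(x)$. Hence $Lf(x)\le\lambda/2+Cx$ for all $x>0$, and $\Ee^1f(X_t)\le\lambda t/2+C$, where $f(0)=\infty$. But Jensen's inequality gives $\Ee^1f(X_t)\ge f(\Ee^1X_t)\ge\lambda t-C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TW}]
A holding point with $\gamma_2(p)=0$ would be both a floor and a ceiling, which is impossible when $x_*<x^*$. So holding points are positive, and they exist only if $\nu$ is finite. This proves the second sentence of (1). Necessity in (2) follows from Lemma \ref{Lnec} with constant $Q_n$. We prove sufficiency in (1) and (2) together.

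Call $y_0$ \emph{good} if $S(x,y)\le C(x-y)$ for all $x\ge y$ in some neighbourhood of $y_0$ in $\R_+$.

\emph{Step 1: points that are not floors are good.} By \eqref{wTV} and \eqref{H}, $|G_t(x)-G_t(y)|\le C(1+x+y)$ uniformly in $t$. So Lemma \ref{LS}(2) gives
\begin{equation}\label{crude}
S(x,y)\le C(1+x),\qquad x\ge y.
\end{equation}
Suppose that $[y_0-\eps,y_0+2\eps]$ contains no floor, and let $y\le x$ lie within $\eps$ of $y_0$. Let $\sigma$ be the exit time from $(y,y_0+2\eps)$. Either $X_\sigma=y$ or $X_\sigma-y\ge\eps$, so $G_t(X_\sigma)-G_t(y)\le C(X_\sigma-y)$. By \eqref{shift} and Lemma \ref{Lpass}(1), $G_t(x)-G_t(y)\le C(x-y)$. Thus $y_0$ is good. Taking $\sigma=\tau_y$ and using Lemma \ref{Lpass}(2), we also get
\begin{equation}\label{far}
S(x,y)\le C(x-y),\qquad x\ge y\ge x_*+1.
\end{equation}

\emph{Step 2: a local test function.} Let $p$ be a floor, and let $K_p$ be a one-sided Lipschitz constant of $\gamma_0$ near $p$. Take $g(x)=\eta+e^{-\theta(x-p)}$ in \eqref{coup}. The term containing $g'$ is non-positive. So, for $x>y$ near $p$,
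$$\frac{\tilde L\Phi(x,y)}{x-y}\le\eta K_p+e^{-\theta(x-p)}\bigg(\frac{\gamma_0(x)-\gamma_0(y)-\psi'(\theta)(\gamma_2(x)-\gamma_2(y))}{x-y}+\Psi(x,\theta)\bigg).$$
Since $p$ is a floor,
$$\Psi(p,\theta)=-b(p)\theta-\gamma_2(p)\int_0^\infty(1-e^{-\theta z})\,\nu(\d z).$$
If $p$ is not a holding point, this tends to $-\infty$ as $\theta\to\infty$, while the fraction in the bracket is at most $K_p$. If $p$ is a holding point, let $x,y\to p$ and then $\theta\to\infty$. Since $\psi'(\theta)\to m$, the bracket tends to $b'(p)-\rho(p)<0$. In either case we can choose $\theta$, then $\eta>0$, and then a bounded neighbourhood $U$ of $p$, such that $\tilde L\Phi\le-c(x-y)$ for $x>y$ in $U$. Also $\eta(x-y)\le\Phi(x,y)\le C(x-y)$ for all $x\ge y\ge0$. Hence, for any stopping time $\zeta$ before which $X$ and $Y$ stay in $U$,
\begin{equation}\label{local}
\Ee\Big[Z_{t\wedge\zeta}+\int_0^{t\wedge\zeta}Z_s\,\d s\Big]\le C(x-y),\qquad t\ge0.
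\end{equation}

\emph{Step 3: every point is good.} The points that are not good form a closed set of floors. Suppose that this set is non-empty, and let $p$ be its maximum. By compactness, subadditivity and \eqref{far}, for each $\eps>0$ we have $S(x,y)\le C_\eps(x-y)$ when $x\ge y\ge p+\eps$. Choose a neighbourhood $[p',p'']\subset U$ of $p$ in $\R_+$, with $p'=0$ if $p=0$. Together with \eqref{crude}, the last bound gives
$$S(x,y)\le C(x-y)\qquad\text{whenever }x\ge p''\text{ and }x\ge y.$$
If $p'$ is not a floor, then Step 1 and \eqref{crude} also give $S(x,p')\le C(x-p')$ for all $x\ge p'$.

Start the coupling from $x>y$ in $[p',p'']$. If $p'$ is a floor, let $\zeta$ be the first time that $X\ge p''$; in this case $Y$ stays in $[p',\infty)$, by Lemma \ref{Linv}. Otherwise, let $\zeta$ be the first time that $X\ge p''$ or $Y=p'$. In both cases \eqref{local} applies, and $S(X_\zeta,Y_\zeta)\le CZ_\zeta$ on $\{\zeta<\infty\}$. By the strong Markov property,
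$$\Ee\Big[Z_t+\int_0^tZ_s\,\d s\Big]\le\Ee\Big[Z_t\I_{\{t<\zeta\}}+\int_0^{t\wedge\zeta}Z_s\,\d s+S(X_\zeta,Y_\zeta)\I_{\{\zeta\le t\}}\Big]\le C(x-y).$$
So $p$ is good, a contradiction.

Compactness, subadditivity and \eqref{far} now give $S(x,y)\le C(x-y)$ for all $x\ge y$. Lemma \ref{LS}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TW0}]
Here $\gamma_0(0)=0$, so $\gamma_0^+\le h$. We first find a concave Lipschitz function $f_0$ with $f_0'>0$ and $Lf_0\le-c(x+h(x))$ near $0$. Under (A1), take
$$f_0(x)=\sum_{n\le n_0}\frac{\omega_n}{q_n^-}\,2^n\big(1-e^{-x/2^n}\big).$$
The number $\delta=\sum_{n\le n_0}\omega_n/q_n^-$ bounds $f_0'$, and it is arbitrarily small when $n_0$ is very negative. Since $q(0+)=\infty$, \eqref{expr} gives $Lf_0\le\delta\gamma_0^+-c(x+h)$ on $(0,2^{n_0}]$, with $c$ independent of $n_0$. Choose $n_0$ so that $\delta\le c/2$. Under (A2), take $f_0=1-e^{-\theta x}$ with $\psi(\theta)/\theta\ge m'$. Then $Lf_0\le\theta e^{-\theta x}(\gamma_0-m'\gamma_2)\le-cx$ near $0$, and $h(x)=O(x)$.

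By Lemma \ref{Lglue} and \eqref{H}, there is an increasing Lipschitz function $f$ with $Lf\le-c(x+h)$ on $(0,\infty)$. Therefore
$$\Ee^x\int_0^{\tau_y}(X_s+h(X_s))\,\d s\le C(x-y),\qquad x\ge y\ge0.$$
This gives $G_t(x)-G_t(y)\le C(x-y)$. For $y>0$ we use \eqref{shift} with $\sigma=\tau_y$, and for $y=0$ we use absorption at $0$. Lemma \ref{LS} yields contractivity.

Under the additional hypotheses, $h(x)=O(x)$ near $0$. The two alternatives in the last assertion then imply (A1) and (A2), respectively. Conversely, suppose that the process is contractive and $\gamma_0'(0)\ge m\gamma_2'(0)$. If $m=\infty$, this forces $\gamma_2'(0)=0$. Since $\psi(2\theta)\le4\psi(\theta)$, Lemma \ref{Lnec} applies with $p=0$ and $Q_n=Cq_n^+$. By \eqref{R}, the integral converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
Take $R=2^{n_0}$ so large that $\gamma_0(x)\le-cx$ on $[R,\infty)$. On this half-line, $q-1\ge c'q$. By \eqref{expr}, for $n\ge n_0$ the mean time spent in $[2^n,2^{n+1}]$ before $\tau_R$ is at most $C/q_n^-$. So $\sup_{x\ge R}\Ee^x\tau_R<\infty$. Together with \eqref{wTV}, this gives $\sup_x\|P_t(x,\cdot)-\pi\|_{\rm Var}\to0$. The convergence is exponential, by submultiplicativity.

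If $\sum_{n>0}1/q_n^+=\infty$, Lemma \ref{Lslow} gives $\Ee^{2^n}e^{-\tau_R}\to0$ as $n\to\infty$, for every $R=2^{n_0}$. Then $P_t(2^n,[0,R])\to0$ for each fixed $t$, which rules out strong ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The bound \eqref{wTV} controls both distances. So Theorem \ref{TV} gives (1) and the sufficiency in (3). If $x_*=x^*$, this point is absorbing. Ergodicity in total variation then forces $P_t(x,\{x_*\})\to1$, which gives the necessity in (3). If $x_*>x^*$, the disjoint closed sets $[0,x^*]$ and $[x_*,\infty)$ are invariant by Lemma \ref{Linv}, which gives (2). In particular, exponential ergodicity in total variation implies \eqref{wTV}. The last assertion now follows from Theorem \ref{TS} and \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Contractivity requires $x_*\le x^*$, by Lemma \ref{Linv}. Suppose that \eqref{crit} fails at a holding point $p$. Then $\gamma_1(p+y)=O(y^2)$. If $m=\infty$, then also $\gamma_2(p)=\gamma_2'(p)=0$, so $\gamma_2(p+y)=O(y^2)$. Since $\psi(1/r)=O(r^{-2})$, Lemma \ref{Lnec} applies with $s=2$ and constant $Q_n$. Hence the process is not contractive.

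Conversely, assume \eqref{crit} at all holding points.
\begin{itemize}
\item If $x_*<x^*$, all holding points are positive and $\gamma_1'$ vanishes at them. So Theorem \ref{TW} applies.
\item If $x_*=x^*=0$, the two alternatives in \eqref{crit} give (A1) and (A2), respectively.
\item If $x_*=x^*=p>0$, then $\gamma_1'(p)=\gamma_2'(p)=0$, and \eqref{crit} reads $\gamma_0'(p)<0$. Both $X-p$ and $p-X$, as described after Theorem \ref{TV}, then satisfy (A2). The triangle inequality through $p$ gives contractivity on $\R_+$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Example \ref{Ex}]
Here $x_*=x^*=0$ and $m=\infty$. Near $0$, $q$ is comparable to $1+x^{r_1-2}+x^{r_2-\alpha}$, and at infinity $q(x)\ge x-a$. The identity $s-\log(1+s)=\int_0^\infty(e^{-\theta s}-1+\theta s)e^{-\theta}\theta^{-1}\,\d\theta$ gives
$$\chi(x)=a-x-\tfrac12c_1x^{r_1-2}-c_2\Gamma(\alpha)x^{r_2-\alpha}.$$
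The assertions follow from Theorems \ref{Ttrap}, \ref{TW0} and \ref{TS}.
\end{proof}

\end{document}
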